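\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}}
\def\SO{{\mathbb S\mathbb O}}
\def\Z{\mathcal{Z}}
\def\Q{\mathcal{Q}}
\def\Aff{{\rm Aff}}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[3D-2D passage with positive determinant]{3D-2D passage with positive determinant: a short proof by corrugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyperelasticity, membrane energy, $\Gamma$-convergence, orientation constraint, corrugation}

\begin{abstract}
We give a short proof of the theorem of Anza Hafsa and Mandallena on the membrane limit of hyperelasticity under the constraint $\det\nabla\phi>0$. One explicit formula turns a piecewise affine map, which may have folds, into a smooth immersion together with a transverse vector field. This formula replaces the theorems on approximation by immersions, the rank-one convex envelope and the continuous selection argument of the original proof.

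\smallskip

\noindent{\sc R\'esum\'e.} Une formule explicite de corrugation fournit une preuve courte du th\'eor\`eme d'Anza Hafsa et Mandallena sur le mod\`ele de membrane avec pr\'eservation de l'orientation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and preliminaries}

A stored energy that forbids the reversal of orientation can have polynomial growth only away from the singular matrices. Accordingly, we fix $p\in]1,+\infty[$ and a continuous function $W:\MM^{3\times3}\to[0,+\infty]$ such that:
\begin{align}
&W(F)<+\infty\iff F\in\MM^{3\times 3}_+:=\{\det>0\};\label{H1}\\
&\text{for each $\delta>0$ there is $c_\delta$ with $W(F)\le c_\delta(1+|F|^p)$ whenever $\det F\ge\delta$};\label{H2}\\
&W(F)\ge C|F|^p\text{ for all $F$, with $C>0$}.\label{H3}
\end{align}
Here $\MM^{m\times N}$ denotes the real $m\times N$ matrices with the Euclidean norm. Anza Hafsa and Mandallena identified the limit energy of a thin plate made of such a material (see \cite{AM08} and \cite[Th\'eor\`eme 3.2]{AM09}). The purpose of this note is to give a short proof of their result (see Theorem \ref{Main}).

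The difficulty lies in the upper bound. Relaxation produces piecewise affine surfaces, which may fold onto themselves and then cannot be thickened with positive determinant. We mollify such a surface without trying to keep it immersed. The mollified gradient differs from (the first two columns of) a field $F$ of positively oriented frames by a bounded error $E$, which vanishes outside a small set. A corrugation then replaces $F+E$ by approximately $\lambda FR+E$, where $R$ is a rotation and the scalar $\lambda$ is large wherever $E\ne0$. The first term dominates, so the determinant is positive.

Apart from textbook real analysis, the only result used without proof is the classical semicontinuity theorem of \S\ref{SecQC}. Earlier work is discussed in \S\ref{Sec3D2D}.

\subsection{Quasiconvexity and lower semicontinuity}\label{SecQC}

A Borel function $G:\MM^{m\times N}\to[0,+\infty]$ is \emph{quasiconvex} if
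\[
G(F)\le\int_{]0,1[^N}G(F+\nabla\varphi)\,dx\quad\text{for all $F$ and all }\varphi\in W^{1,\infty}_0(]0,1[^N;\RR^m).
\]
The greatest quasiconvex function below $G$, when there is one, is written $\Q G$. The following theorem goes back to Morrey (see \cite[Theorem II.4]{AF} and \cite[Theorems 5.3 and 8.4]{Dac}).

\begin{theorem}\label{LSC}
Let $\Omega\subset\RR^N$ be bounded and open, and let $G$ be quasiconvex with $0\le G\le c(1+|\cdot|^p)$. Then $G$ is continuous and $\phi\mapsto\int_\Omega G(\nabla\phi)\,dx$ is sequentially weakly lower semicontinuous on $W^{1,p}(\Omega;\RR^m)$.
\end{theorem}

In the opposite direction, if $G$ is upper semicontinuous and $0\le G\le c(1+|\cdot|^p)$, then
\begin{equation}\label{Fatou}
\phi_n\to\phi\text{ in }W^{1,p}(\Omega;\RR^m)\ \Longrightarrow\ \limsup_{n\to\infty}\int_\Omega G(\nabla\phi_n)\,dx\le\int_\Omega G(\nabla\phi)\,dx.
\end{equation}
This is Fatou's lemma for $c(1+|\nabla\phi_n|^p)-G(\nabla\phi_n)$, along subsequences whose gradients converge a.e.

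\subsection{Piecewise affine functions}\label{SecAff}

Let $U\subset\RR^2$ be bounded and open, and put $Y:=]0,1[^2$. We write $\psi\in\Aff(U;\RR^m)$ if $\psi:\RR^2\to\RR^m$ is Lipschitz and $\nabla\psi$ is constant on each of finitely many disjoint nonempty open sets $V_1,\dots,V_k\subset U$ which cover $U$ up to a null set. These \emph{pieces} need not be connected. The maps that vanish outside $U$ form the subspace $\Aff_0(U;\RR^m)$. (For $U=Y$ these are the Sobolev test functions of \cite{AM09}. The condition $|\partial V_i|=0$ imposed there is automatic, since $\partial V_i\subset\overline Y$ meets no piece.) We need two standard facts.

\begin{itemize}
\item[$\diamond$] \emph{Interpolation.} A map in $C^\infty_c(\RR^2;\RR^m)$ is the $W^{1,\infty}$-limit of its affine interpolants on uniform triangular grids. In particular, $\Aff_0(Y;\RR^m)$ is dense in $W^{1,p}_0(Y;\RR^m)$.
\item[$\diamond$] \emph{Copies.} Let $D$ be an open square and $\varphi\in\Aff_0(D;\RR^m)$. By Vitali's theorem, almost all of $U$ is covered by countably many disjoint squares $a_j+r_jD\subset U$, with $\sup_jr_j$ as small as desired. The map $\sum_jr_j\varphi((\cdot-a_j)/r_j)$ is called a \emph{copy of $\varphi$ in $U$}. It belongs to $\Aff_0(U;\RR^m)$, and its uniform norm is at most $\|\varphi\|_\infty\sup_jr_j$. Its gradient takes the same values as $\nabla\varphi$, in the same proportions of area.
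\end{itemize}

\subsection{3D-2D passage}\label{Sec3D2D}

Let $\Sigma\subset\RR^2$ be a bounded open set such that
\begin{equation}\label{Dom}
\text{the restrictions of functions in $C_c^\infty(\RR^2)$ are dense in $W^{1,p}(\Sigma)$.}
\end{equation}
Every Lipschitz domain has this property. It is a tacit hypothesis of \cite{AM09}, where it is invoked in the proof of Th\'eor\`eme 4.3; the companion paper \cite[\S 3.1]{AM11} takes $\Sigma$ Lipschitz. By \eqref{Dom} and interpolation, $\Aff(\Sigma;\RR^3)$ is dense in $W^{1,p}(\Sigma;\RR^3)$.

For $\Sigma_\eps:=\Sigma\times]-\frac\eps2,\frac\eps2[$ and $\phi\in W^{1,p}(\Sigma_\eps;\RR^3)$, set
\[
I_\eps(\phi):=\frac1\eps\int_{\Sigma_\eps}W(\nabla\phi)\,dx\,dx_3,\qquad
\pi_\eps(\phi):=\frac1\eps\int_{-\eps/2}^{\eps/2}\phi(\cdot,x_3)\,dx_3.
\]
The following notion is due to Anzellotti, Baldo and Percivale \cite{ABP}.

\begin{definition}\label{DefGamma}
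We write $I_{\rm mem}=\Gamma(\pi)\text{-}\lim_{\eps\to0}I_\eps$ if, for every $\psi\in W^{1,p}(\Sigma;\RR^3)$:
\begin{itemize}
\item[(a)] every family $\{\phi_\eps\}_\eps$ with $\pi_\eps(\phi_\eps)\wto\psi$ in $W^{1,p}(\Sigma;\RR^3)$ satisfies $\liminf_{\eps\to0}I_\eps(\phi_\eps)\ge I_{\rm mem}(\psi)$;
\item[(b)] at least one such family satisfies $\limsup_{\eps\to0}I_\eps(\phi_\eps)\le I_{\rm mem}(\psi)$.
\end{itemize}
\end{definition}

The limit is expressed through two functions of $\xi\in\MM^{3\times2}$:
\[
W_0(\xi):=\inf_{\zeta\in\RR^3}W(\xi\mid\zeta),\qquad
\Z W_0(\xi):=\inf_{\varphi\in\Aff_0(Y;\RR^3)}\int_YW_0(\xi+\nabla\varphi)\,dx.
\]

In 1993, Le Dret and Raoult obtained the limit density $\Q W_0$ for energies with $p$-growth (see \cite{LR}). The constraint \eqref{H1} was studied by Percivale in 1991 and by Ben Belgacem in 1996 (see \cite{BB}, and \cite[\S1.4]{AM09} for this history). The complete proof in \cite{AM08,AM09} keeps its approximating surfaces locally injective. To do so it uses the Gromov--Eliashberg theorem on the density of immersions, injective laminates for the Kohn--Strang iteration, and the Ben Belgacem--Bennequin smoothing of edges and vertices. The transverse vector is found afterwards, by an interchange of infimum and integral that rests on Michael's selection theorem. None of these tools is needed below.

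In 2006, Conti and Dolzmann treated the constraint $\det\nabla\phi=1$ with an approximation result of their own by smooth immersions \cite[Proposition 4.1]{CD}. (For its content we rely on the accounts in \cite[\S2.2]{ARS} and \cite[\S4.3]{CPB}.) It is the closest antecedent of Theorem \ref{Approx}, and no novelty is claimed for the existence of immersions with controlled energy. Recent extensions still treat approximation by immersions as a separate step. For fractured membranes, \cite{ARS,MR} build on the Gromov--Eliashberg theorem. For Young measures, \cite{NPP} combines such an approximation with an origami construction.

Corrugations originate with Nash and Kuiper \cite{Nash,Kuiper}, and applying them in one direction after another is the scheme of Gromov's convex integration \cite{Gromov}. The circular profile used in \S\ref{SecApprox} is also known: see Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}, and especially Theilli\`ere \cite{Th}, who uses it with a cut-off amplitude to remove singular points. The contribution of this note is to apply it to a mollified frame field. The surface, the transverse vector and the uniform bounds then all come from one identity, namely \eqref{Key}.

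\section{Relaxation with the nonzero cross product constraint}

By \eqref{H1}, $W_0(\xi_1\mid\xi_2)$ is finite exactly when $\xi_1\wedge\xi_2\neq0$. This constraint disappears on relaxation.

\begin{theorem}\label{Env}
The function $\Z W_0$ is upper semicontinuous, satisfies $\Z W_0\le c(1+|\cdot|^p)$ for some $c>0$, and equals $\Q W_0$.
\end{theorem}

This is known (see \cite[\S2.1--2.2]{AM09}), but it has a quick proof. The two pyramids of Step 2 come from \cite[\S2.2]{AM09}; we use them simultaneously rather than in succession. We begin with the usual pasting lemma.

\begin{lemma}\label{Paste}
Let $U\subset\RR^2$ be bounded and open, $\psi\in\Aff(U;\RR^3)$ and $\eta>0$. There is $\chi\in\Aff_0(U;\RR^3)$ such that $\|\chi\|_\infty\le\eta$ and
\[
\int_UW_0(\nabla\psi+\nabla\chi)\,dx\le\int_U\Z W_0(\nabla\psi)\,dx+\eta|U|.
\]
\end{lemma}

\begin{proof}
Let $\nabla\psi=\xi_i$ on the piece $V_i$. Choose $\varphi_i\in\Aff_0(Y;\RR^3)$ with $\int_YW_0(\xi_i+\nabla\varphi_i)\,dx\le\Z W_0(\xi_i)+\eta$. Take a copy of $\varphi_i$ in $V_i$ of uniform norm at most $\eta$, and let $\chi$ be the sum of these copies.
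\end{proof}

\begin{proof}[Proof of Theorem \ref{Env}]
\emph{Step 1: upper semicontinuity.} As an infimum of continuous functions, $W_0$ is upper semicontinuous. So is $\Z W_0$, which is an infimum of finite sums $\xi\mapsto\sum_i|V_i|W_0(\xi+\xi_i)$.

\smallskip

\emph{Step 2: growth.} Let $\sigma_1:={\rm dist}(\cdot,\RR^2\setminus Y)$, let $\sigma_2$ be a copy in $Y$ of $(1-|x_1|-|x_2|)^+$, and put $\varphi:=(\sigma_1,\sigma_2,0)\in\Aff_0(Y;\RR^3)$. Almost everywhere in $Y$,
\[
\nabla\sigma_1\in\{(\pm1,0),(0,\pm1)\}\quad\text{and}\quad\nabla\sigma_2\in\{(\pm1,\pm1)\}.
\]
The two singular values of $\nabla\varphi$ therefore have product $1$ and are at most $|\nabla\varphi|=\sqrt3$, so both exceed $\frac12$.

Given $\xi$, put $\xi':=\xi+2(1+|\xi|)\nabla\varphi(x)$. Then $|\xi'h|\ge|h|$ for all $h\in\RR^2$, whence $|\xi_1'\wedge\xi_2'|\ge1$. The unit vector $\nu$ along $\xi'_1\wedge\xi'_2$ satisfies $\det(\xi'\mid\nu)\ge1$ and $|(\xi'\mid\nu)|\le5(1+|\xi|)$. By \eqref{H2},
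\[
W_0(\xi')\le c_1\big(1+5^p(1+|\xi|)^p\big).
\]
Integration over $Y$ gives the same bound for $\Z W_0(\xi)$.

\smallskip

\emph{Step 3: quasiconvexity.} Let $\varphi\in\Aff_0(Y;\RR^3)$, and apply Lemma \ref{Paste} on $Y$ to $x\mapsto\xi x+\varphi(x)$. Since $\varphi+\chi$ is a competitor for $\Z W_0(\xi)$ and $\eta$ is arbitrary,
\[
\Z W_0(\xi)\le\int_Y\Z W_0(\xi+\nabla\varphi)\,dx.
\]
By density and \eqref{Fatou}, this extends to all $\varphi\in W_0^{1,\infty}(Y;\RR^3)$. Thus $\Z W_0$ is quasiconvex, and $\Z W_0\le W_0$ (take $\varphi=0$ in its definition). Finally, any quasiconvex $G\le W_0$ satisfies $G(\xi)\le\int_YW_0(\xi+\nabla\varphi)\,dx$ for all $\varphi\in\Aff_0(Y;\RR^3)$, so $G\le\Z W_0$.
\end{proof}

\section{3D-2D passage with the positive determinant constraint}

\subsection{Statements}

In the setting of \S\ref{Sec3D2D}, the result to be proved is the following.

\begin{theorem}[Anza Hafsa--Mandallena]\label{Main}
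Let $W$ be continuous and satisfy \eqref{H1}--\eqref{H3}. Then $I_{\rm mem}=\Gamma(\pi)\text{-}\lim_{\eps\to0}I_\eps$, where
\[
I_{\rm mem}(\psi):=\int_\Sigma W_{\rm mem}(\nabla\psi)\,dx\quad\text{and}\quad W_{\rm mem}=\Q W_0=\Z W_0.
\]
\end{theorem}

The equality of the two densities is part of Theorem \ref{Env}. Conditions (a) and (b) of Definition \ref{DefGamma} are checked in \S\ref{SecLower} and \S\ref{SecUpper}. For (b) we use the next theorem, whose essential feature is that $K$ does not depend on $\delta$.

\begin{theorem}\label{Approx}
Let $\psi\in\Aff(\Sigma;\RR^3)$ have gradient $\xi_i$ on the piece $V_i$, $1\le i\le k$, and let $\zeta_i\in\RR^3$ be such that $F_i:=(\xi_i\mid\zeta_i)\in\MM_+^{3\times3}$. There is a compact set $K\subset\MM^{3\times3}_+$ such that, for every $\delta>0$, there are $v,b\in C^\infty(\RR^2;\RR^3)$ and open sets $V_i'\subset V_i$ with:
\begin{itemize}
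\item[$\diamond$] $|v-\psi|\le\delta$ and $(\nabla v\mid b)\in K$ on $\overline\Sigma$;
\item[$\diamond$] $(\nabla v\mid b)=F_i$ on $V_i'$, and $|\Sigma\setminus\bigcup_iV_i'|\le\delta$.
\end{itemize}
\end{theorem}

(The proof is in \S\ref{SecApprox} and uses no other result of this note.)

\subsection{The lower bound}\label{SecLower}

We argue as in \cite{LR}. Let $\pi_\eps(\phi_\eps)\wto\psi$. We may assume that $\liminf I_\eps(\phi_\eps)$ is finite, and we pass to a sequence $\eps\to0$ that realizes it. With $\hat\phi_\eps(x,x_3):=\phi_\eps(x,\eps x_3)$,
\[
I_\eps(\phi_\eps)=\int_{\Sigma_1}W\big(\partial_1\hat\phi_\eps\mid\partial_2\hat\phi_\eps\mid\eps^{-1}\partial_3\hat\phi_\eps\big)\,dx\,dx_3.
\]
By \eqref{H3} and the Poincar\'e inequality on vertical segments, $\nabla\hat\phi_\eps$ is bounded in $L^p$ and
\[
\|\hat\phi_\eps-\pi_\eps(\phi_\eps)\|_{L^p(\Sigma_1)}\le\|\partial_3\hat\phi_\eps\|_{L^p(\Sigma_1)}=O(\eps).
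\]
Hence $\hat\phi_\eps\wto\psi$ in $W^{1,p}(\Sigma_1;\RR^3)$, where $\psi$ is regarded as independent of $x_3$.

Put $G(\xi\mid\zeta):=\Z W_0(\xi)$. By Theorem \ref{Env}, $G$ has $p$-growth and is quasiconvex (use the quasiconvexity of $\Z W_0$ on each horizontal slice of the unit cube). Moreover, $G\le W$ and $G$ does not depend on the third column. Theorem \ref{LSC} now gives
\[
\liminf_{\eps\to0}I_\eps(\phi_\eps)\ge\liminf_{\eps\to0}\int_{\Sigma_1}G(\nabla\hat\phi_\eps)\,dx\,dx_3\ge I_{\rm mem}(\psi).
\]
This proves (a).\hfill$\square$

\subsection{The upper bound}\label{SecUpper}

Fix $\psi\in W^{1,p}(\Sigma;\RR^3)$ and $\eta>0$.

\smallskip

\emph{Step 1: reduction to finitely many matrices.} By density, Theorem \ref{Env} and \eqref{Fatou}, some $\psi'\in\Aff(\Sigma;\RR^3)$ satisfies $\|\psi'-\psi\|_{L^p}<\eta$ and $I_{\rm mem}(\psi')<I_{\rm mem}(\psi)+\eta$. Lemma \ref{Paste}, with a small enough parameter, then yields $\hat\psi\in\Aff(\Sigma;\RR^3)$ such that
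\[
\|\hat\psi-\psi\|_{L^p}<\eta\quad\text{and}\quad\int_\Sigma W_0(\nabla\hat\psi)\,dx<I_{\rm mem}(\psi)+\eta.
\]
Let $\nabla\hat\psi=\xi_i$ on the piece $V_i$. By the definition of $W_0$, there are matrices $F_i=(\xi_i\mid\zeta_i)$ with
\begin{equation}\label{Sum}
\sum_i|V_i|\,W(F_i)<I_{\rm mem}(\psi)+\eta.
\end{equation}
The right-hand side is finite, so $\det F_i>0$ by \eqref{H1}.

\smallskip

\emph{Step 2: thickening.} Apply Theorem \ref{Approx} to $\hat\psi$ and the $F_i$, and fix a compact neighbourhood $K'\subset\MM^{3\times3}_+$ of $K$. Given $\delta>0$ and the corresponding $v$ and $b$, set $\phi(x,x_3):=v(x)+x_3b(x)$. Then
\[
\pi_\eps(\phi)=v\quad\text{and}\quad\nabla\phi=(\nabla v\mid b)+x_3(\nabla b\mid0).
\]
As $\nabla b$ is bounded on $\overline\Sigma$, we have $\nabla\phi\in K'$ throughout $\Sigma_\eps$ once $\eps$ is small. For $x\in V_i'$ we have $\nabla\phi=F_i$, because $b$ is constant on that open set. Thus, for small $\eps$,
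\[
I_\eps(\phi)\le\sum_i|V_i|\,W(F_i)+\delta\max_{K'}W.
\]
Since $K'$ does not depend on $\delta$, by \eqref{Sum} we can fix $\delta$ so that
\begin{equation}\label{Almost}
\|\pi_\eps(\phi)-\psi\|_{L^p}<\eta\quad\text{and}\quad I_\eps(\phi)<I_{\rm mem}(\psi)+\eta\quad\text{for all small }\eps.
\end{equation}

\emph{Step 3: conclusion.} For each integer $l\ge1$, let $\phi^l$ satisfy \eqref{Almost} with $\eta=1/l$ for all $\eps\le\eps_l$, where $\eps_l$ decreases strictly to $0$. Put $\phi_\eps:=\phi^l$ for $\eps_{l+1}<\eps\le\eps_l$. Then $\limsup I_\eps(\phi_\eps)\le I_{\rm mem}(\psi)$ and $\pi_\eps(\phi_\eps)\to\psi$ in $L^p$. Jensen's inequality and \eqref{H3} give $C\|\nabla\pi_\eps(\phi_\eps)\|_{L^p}^p\le I_\eps(\phi_\eps)$, so $\pi_\eps(\phi_\eps)\wto\psi$ in $W^{1,p}(\Sigma;\RR^3)$. This proves (b).\hfill$\square$

\begin{remark}
Hypothesis \eqref{H2} was used only with $\delta=1$. Hypothesis \eqref{Dom} was used only to choose $\psi'$. On an arbitrary bounded open set the proof therefore gives (a) for every $\psi$, and (b) for every $\psi$ in the $W^{1,p}(\Sigma;\RR^3)$-closure of $C_c^\infty(\RR^2;\RR^3)$.
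\end{remark}

\section{The approximation theorem}\label{SecApprox}

We prove Theorem \ref{Approx}. Let $(e_1,e_2,e_3)$ be the canonical basis of $\RR^3$ and $I_3$ the identity matrix. We use the Bessel function
\[
J_0(s):=\frac1{2\pi}\int_0^{2\pi}\cos(s\cos t)\,dt.
\]
It is smooth, satisfies $J_0\le J_0(0)=1$, and has a positive zero.

\smallskip

\emph{Step 1: mollification.} The open set $\MM^{3\times3}_+$ is connected, so there is a smooth curve $\gamma:\RR\to\MM_+^{3\times3}$ with $\gamma(i)=F_i$ for $i=1,\dots,k$. Define $\iota:\RR^2\to[1,k]$ by $\iota:=i$ on $V_i$ and $\iota:=1$ elsewhere. For $r>0$, let $\rho_r\ge0$ be a mollifier supported in the disc of radius $r$ about $0$, and set
\[
u:=\rho_r*\psi,\qquad F:=\gamma\circ(\rho_r*\iota),\qquad E:=(\nabla u\mid Fe_3)-F.
\]
These maps are smooth on $\RR^2$. We have $|\nabla u|\le\|\nabla\psi\|_\infty$, and $F$ takes its values in the compact set $\gamma([1,k])\subset\MM^{3\times3}_+$. Hence
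\[
|F^{-1}E|\le M\quad\text{for a constant $M\ge1$ independent of $r$.}
\]
Put $V_i^r:=\{x:{\rm dist}(x,\RR^2\setminus V_i)>r\}$ and $V^r:=\bigcup_iV_i^r$. On $V_i^r$ we have $\nabla u=\xi_i$ and $F=F_i$, so $E=0$ on $V^r$. Define
\[
K:=\big\{\mu\,\gamma(t)\,Q\,(I_3+X):\ \mu\in[1,4M],\ t\in[1,k],\ Q\in\SO(3),\ |X|\le\tfrac12\big\}.
\]
This set is compact and independent of $r$. It lies in $\MM_+^{3\times3}$, because $I_3+sX$ is invertible for all $s\in[0,1]$ when $|X|\le\frac12$.

Given $\delta>0$, we now fix $r$ so small that $|u-\psi|\le\delta/2$ and $|\Sigma\setminus V^{2r}|\le\delta$. We take $V_i':=V_i^{2r}$.

\smallskip

\emph{Step 2: the amplitude.} Let $s_*$ be the least positive number with $J_0(s_*)=1/(4M)$. The closure of $V^{2r}$ is a compact subset of $V^r$, so there is a smooth $\alpha:\RR^2\to[0,s_*]$ equal to $0$ on $V^{2r}$ and to $s_*$ outside $V^r$. Put $\lambda:=1/J_0(\alpha)$. Since $\lambda=4M$ wherever $E\ne0$,
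\begin{equation}\label{Dominate}
1\le\lambda\le4M\quad\text{and}\quad|F^{-1}E|\le\lambda/4\quad\text{on }\RR^2.
\end{equation}
For $j=1,2$, let $R_j(x,t)\in\SO(3)$ be the rotation through the angle $\alpha(x)\cos t$ in the plane $(e_j,e_3)$. Thus
\begin{equation}\label{Rot}
R_je_j=\cos(\alpha\cos t)\,e_j+\sin(\alpha\cos t)\,e_3,\qquad R_1e_2=e_2,\qquad R_2e_1=e_1.
\end{equation}
The sine term changes sign under $t\mapsto t+\pi$. The mean of $\lambda R_je_j$ over a period is therefore $\lambda J_0(\alpha)e_j=e_j$, and the smooth map
\[
A_j(x,t):=\int_0^t\big(\lambda(x)R_j(x,\tau)e_j-e_j\big)\,d\tau
\]
is $2\pi$-periodic in $t$. In particular, $R_j$, $A_j$ and their first derivatives are bounded on $\overline\Sigma\times\RR$.

\smallskip

\emph{Step 3: the corrugation.} Let $n\ge1$. From now on $R_1$ and $A_1$ are evaluated at $(x,nx_1)$, while $R_2$ and $A_2$ are evaluated at $(x,n^2x_2)$. Put $R:=R_1R_2$ and
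\begin{equation}\label{Formula}
v:=u+\frac1n\,FA_1+\frac1{n^2}\,FR_1A_2,\qquad b:=\lambda FRe_3.
\end{equation}
Below, $O(1/n)$ is uniform on $\overline\Sigma$; its constant may depend on $r$, which is fixed. When the last two terms of $v$ are differentiated, only the $t$-derivatives of $A_1$ and $A_2$ contribute at order one. Indeed, the $t$-derivative of $R_1$ carries the factor $n/n^2$, and every other term carries $1/n$ or $1/n^2$. So
\begin{align*}
\partial_1v&=\partial_1u+F(\lambda R_1e_1-e_1)+O(1/n),\\
\partial_2v&=\partial_2u+FR_1(\lambda R_2e_2-e_2)+O(1/n).
\end{align*}
By \eqref{Rot}, $R_1e_1=Re_1$ and $R_1e_2=e_2$. Also $Ee_j=\partial_ju-Fe_j$ for $j=1,2$, and $Ee_3=0$. Hence
\begin{equation}\label{Key}
(\nabla v\mid b)=\lambda FR+E+O(1/n).
\end{equation}
We write the right-hand side as $\lambda FR(I_3+X)$, where
\[
X=\lambda^{-1}R^{\rm T}F^{-1}E+O(1/n).
\]
By \eqref{Dominate}, $|X|\le\frac14+O(1/n)$. Moreover $|v-u|=O(1/n)$. For $n$ large we therefore have $(\nabla v\mid b)\in K$ and $|v-\psi|\le\delta$ on $\overline\Sigma$.

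Finally, on the open set $V_i'$ we have $\alpha=0$, so $\lambda=1$, $R_j=I_3$ and $A_j=0$. There \eqref{Formula} reduces to $v=u$ and $b=Fe_3$, which gives $(\nabla v\mid b)=F_i$. This proves Theorem \ref{Approx}, and with it Theorem \ref{Main}.\hfill$\square$

\end{document}
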